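\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\newcommand\bc{{\mathbb C}}
\newcommand\ba{{\mathbb A}}
\newcommand\bp{{\mathbb P}}
\newcommand\bz{{\mathbb Z}}
\newcommand\bq{{\mathbb Q}}
\newcommand\bl{{\mathbb L}}
\newcommand\bg{{\mathbb G}_m}
\newcommand\mm{{\mathcal M}}
\newcommand\rr{{\mathcal R}}
\newcommand\bdu{{\mathbf u}}
\newcommand\bdN{{\mathbf N}}
\newcommand\bnu{{\boldsymbol\nu}}
\newcommand\ee{{\mathbf e}}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\sing{Sing}
\DeclareMathOperator\ac{ac}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{imc}{Igusa Monodromy Conjecture}
\newtheorem*{mmc}{Motivic Monodromy Conjecture}
\theoremstyle{definition}
\newtheorem{defini}[thm]{Definition}
\newtheorem{paso}{Step}
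\theoremstyle{remark}
\newtheorem{obs}[thm]{Remark}

\title[L\^e--Yomdin singularities and suspensions]
{L\^e--Yomdin singularities, suspensions and their zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Motivic, topological and Igusa zeta functions, monodromy,
Bernstein polynomial, L\^e--Yomdin singularities}
\subjclass[2020]{14B05, 14E18, 11S40, 32S40}

\begin{document}

\begin{abstract}
We prove the monodromy conjecture for L\^e--Yomdin singularities
$h_a+h_{a+k}+\cdots$ of any dimension and with any singular projective
tangent cone, when $k$ is sufficiently divisible. We also prove it for the
suspensions $h+z^k$ of any polynomial $h$, under the same condition on $k$.
The results hold for the motivic zeta function with coefficients in the
localized Grothendieck ring, and for the Igusa zeta function at every prime
and for every character. If $h$ has a non-rational singularity, the strong
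form of the conjecture holds for $h+z_1^k+\cdots+z_r^k$ with $r$ large.
Removing the condition on $k$ for suspensions would prove the conjecture in
general, which we do not do.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a polynomial in $m$ variables with coefficients in a number field
$F\subset\bc$, and let $K$ be a $p$-adic field containing $F$. The numbers of
solutions of $H\equiv0$ modulo the powers of the maximal ideal are encoded by
the integrals
$$
I_\Phi(H,\chi,s):=\int_{K^m}\Phi(x)\,\chi(\ac H(x))\,|H(x)|^s\,|dx| .
$$
Here $\Phi$ is locally constant with compact support and $\chi$ is a character
of the group of units. Igusa showed that they are rational functions of
$q^{-s}$, where $q$ is the cardinality of the residue field, and he predicted
where their poles lie, see \cite{de:91,ig:00}.

\begin{imc}
If $s_0$ is a pole of $I_\Phi(H,\chi,s)$, then $\exp(2i\pi\Re(s_0))$ is a
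monodromy eigenvalue of $H$ at some complex point of $H^{-1}(0)$.
\end{imc}

The conjecture is often stated only for almost all primes. In this paper no
prime is excluded. Its \emph{strong form} says that $\Re(s_0)$ is a root of
the Bernstein polynomial $b_H(s)$. One expects moreover that the order of the
pole is at most the multiplicity of the root.

Denef and Loeser \cite{dl:98} replaced $p$-adic points by arcs. They obtained
a series $Z(H,T)$ with coefficients in $\mm:=K_0(\mathrm{Var}_\bc)[\bl^{-1}]$,
whose definition is recalled in Section~\ref{secmot}.

\begin{mmc}
The series $Z(H,T)$ becomes a polynomial after multiplication by finitely many
factors $1-\bl^{-\nu}T^n$ such that $\exp(-2i\pi\nu/n)$ is a monodromy
eigenvalue of $H$ at some point of $H^{-1}(0)$.
\end{mmc}

Its strong form requires $b_H(-\nu/n)=0$. Both forms imply the corresponding
statements for the local topological zeta function.

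Loeser treated plane curves \cite{lo:88} and many non-degenerate polynomials
\cite{lo:90}. Artal Bartolo, Cassou-Nogu\`es, Luengo and Melle Hern\'andez
proved the conjecture for quasi-ordinary polynomials \cite{aclm:05}. We refer
to \cite{ve:25} for a survey. Among the most recent results are the strong
form for hyperplane arrangements \cite{dy:26}, for the remarkable poles
\cite{bsz:26}, and for poles of order at least $m-1$ \cite{es:26}.

The work closest to ours concerns \emph{L\^e--Yomdin singularities}. They are
defined by series $H=h_a+h_{a+k}+\cdots$, with $h_i$ homogeneous of degree
$i$, such that $h_{a+k}$ does not vanish at any singular point of the
projective hypersurface $V=\{h_a=0\}$. For surfaces, the conjecture for the
topological zeta function was proved in \cite{aclm:02} when $k=1$. It was
proved for all $k$ by Artal Bartolo, Gonz\'alez P\'erez, Gonz\'alez Villa and
Le\'on Cardenal \cite{aggl:26}. Both papers give formul{\ae} for the zeta
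functions of suspensions, and in both $V$ is a plane curve.

Here the dimension is arbitrary, and so are the singularities of $V$. They may
be non-isolated or non-reduced, see Definition~\ref{defly}, and we do not
assume that they satisfy the conjecture. The price is a divisibility condition
on $k$. Let $N$ be the least common multiple of the multiplicities in an
embedded resolution of $V$ in (1), and of $h$ in (2) and (3). We prove the
following.

\begin{enumerate}[(1)]
\item If $V$ is singular and $k$ is a large common multiple of $a$ and $N$,
every L\^e--Yomdin singularity $h_a+h_{a+k}+\cdots$ satisfies the motivic
conjecture, and the Igusa conjecture at every prime (Theorem~\ref{thmly}).
\item The same holds for $h+z^k$, where $h$ is any polynomial and $k>N$ is a
multiple of $N$ (Theorem~\ref{thmsusp}).
\item If $h$ has $d$ variables and a non-rational singularity, the strong
forms hold for $h+z_1^k+\cdots+z_r^k$ whenever $N$ divides $k$ and
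$r(k-2)\geq kd$ (Theorem~\ref{thmstrong}). If $h$ is not log canonical, adding
also a suitable monomial gives the expected bound for the orders of the
$p$-adic poles (Theorem~\ref{thmorders}).
\end{enumerate}

As in \cite{aclm:05}, we split the zeta function into an $A$-part and a
$B$-part, and we use generating functions of polyhedra. The $A$-part comes
from the arcs along which the first term of $H$ determines the order of $H$.
For the $B$-part we show that the values of $H$ are uniformly distributed once
their first coefficient is fixed. The outcome is that all the candidate poles
have a single common denominator, namely $a+k$ or $k$. The proofs then depart
from the usual pattern. We do not discard any further candidate pole. We show
instead that there are so many eigenvalues, or Bernstein roots, with this
denominator that every candidate is accounted for.

This also marks the limits of the paper. We do not prove the monodromy
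conjecture in general, and the results say nothing about the conjecture for
$h$ itself. By Proposition~\ref{converse}, statement (2) without the condition
on $k$ would imply the Igusa conjecture, with trivial character, for all
polynomials and all primes.

\tableofcontents

{\bf Conventions.} Varieties are defined over $\bc$. In statements about a
$p$-adic field $K$, the polynomials and the chosen resolution are defined over
a number field $F$ contained in $K$. We write $P$ for the maximal ideal of the
valuation ring of $K$ and $\varpi$ for a uniformizer with $\ac\varpi=1$. We put
$\ee(\alpha):=\exp(-2i\pi\alpha)$. Euler characteristics are denoted by
$\chi_{\rm top}$, and bold symbols denote tuples.

\section{Motivic integration and embedded resolutions}\label{secmot}

\subsection{Arcs and zeta functions}

Let $M$ be a smooth variety of dimension $m$. Let $A$ be a set of arcs on $M$
which is the preimage of a constructible set $A_n$ of arcs modulo $t^{n+1}$.
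Its measure is $\mu(A):=[A_n]\bl^{-nm}\in\mm$. In particular, the arcs with
origin in a closed subset $\Sigma$ have measure $[\Sigma]$. For a polynomial
$H$ with $H(0)=0$, the \emph{local motivic zeta function} is
$$
Z(H,T):=\sum_{n\geq1}\mu\{\varphi:\ \varphi(0)=0,\ \ord H(\varphi)=n\}\,T^n .
$$
It differs from the series $Z_{DL}$ of \cite{aclm:05} by a power of $\bl$. We
never pass to a completion of $\mm$.

\subsection{Embedded resolutions}\label{secres}

Let $h$ be a nonzero regular function on $M$, or a nonzero section of a line
bundle. By \cite{hi:64,bm:97} there is a morphism $\pi:Y\to M$ with the
following properties. The divisor $\sum N_iE_i$ of $h\circ\pi$ has simple
normal crossings, and $\pi$ is an isomorphism outside $\{h=dh=0\}$. Moreover
$\pi$ is a composition of blow-ups, whose centres are smooth and irreducible,
lie in the strict transform of $\{h=0\}$, and have normal crossings with the
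previous exceptional divisors. A \emph{resolution} will always be such a
morphism. Write $K_{Y/M}=\sum(\nu_i-1)E_i$ and
$$
\alpha_i:=\nu_i/N_i,\qquad N:=\operatorname{lcm}_i N_i .
$$

\begin{lema}\label{cota}
For every $i$ one has $\alpha_i\leq m$.
\end{lema}

\begin{proof}
Components of the strict transform have $\nu_i=1$. Suppose that $E_i$ is
created by blowing up a centre contained in exactly the exceptional divisors
$E_j$, $j\in J$. Then $\nu_i\leq m+\sum_J\nu_j$ and $N_i\geq1+\sum_JN_j$, and
we conclude by induction.
\end{proof}

Let now $h$ be a function, and fix a closed subset $\Sigma\subset h^{-1}(0)$.
Let $E_I^\circ$ be the set of points lying on exactly the $E_i$ with $i\in I$.
For $I\neq\emptyset$, let $U_I\to E_I^\circ\cap\pi^{-1}(\Sigma)$ be the product
of the punctured normal bundles of the $E_i$, $i\in I$. The leading coefficient
of $h\circ\pi$ is a morphism $h_I:U_I\to\bg$. On each fibre it is a monomial
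with exponents $\bdN=(N_i)_{i\in I}$.

Consider the arcs with origin in $\Sigma$ whose lifting to $Y$ has its origin
in $E_I^\circ$ and orders $\bdu\in\bz_{>0}^I$ along the $E_i$. Taking leading
coefficients maps them to $U_I$. The Jacobian of $\pi$ has constant order on
their liftings, so the change of variables formula holds in $\mm$, see
\cite[Lemma 3.4]{dl:99}. It shows that the arcs mapped into a constructible set
$U\subset U_I$ have measure $[U]\bl^{-\bnu\cdot\bdu}$. Therefore
\begin{equation}\label{zres}
Z_\Sigma(T):=\sum_{n\geq1}\mu\{\varphi(0)\in\Sigma,\ \ord h(\varphi)=n\}\,T^n
=\sum_{I}[U_I]\prod_{i\in I}\frac{\bl^{-\nu_i}T^{N_i}}{1-\bl^{-\nu_i}T^{N_i}} .
\end{equation}
We also need the measures
$$
P_\Sigma(n):=\mu\{\varphi(0)\in\Sigma,\ \ord h(\varphi)\geq n\}.
$$
Fix a positive multiple $k$ of $N$ and put
$$
D(T):=\prod_i(1-\bl^{-k\alpha_i}T^k),\qquad \rr:=\mm[T][D^{-1}]\subset\mm[[T]].
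$$
The series \eqref{zres} belongs to $\rr$, and so does each of the products
appearing in it.

\begin{lema}\label{poincare}
The series $\sum_{n\geq1}P_\Sigma(n)T^n$ belongs to $\rr$.
\end{lema}

\begin{proof}
This series equals $T([\Sigma]-Z_\Sigma(T))/(1-T)$, and we have to remove the
denominator $1-T$. In $\mm[D(1)^{-1}]$ one has the well-known identity
\begin{equation}\label{total}
\sum_I[E_I^\circ\cap\pi^{-1}(\Sigma)]\prod_{i\in I}\frac{\bl-1}{\bl^{\nu_i}-1}
=[\Sigma].
\end{equation}
We check that no completion is needed for it. Only the exceptional divisors
matter, so we can proceed one blow-up at a time. Locally the centre is given by
$c$ coordinates. Give the $j$-th one the weight $\nu_j$ if it defines an
exceptional divisor, and the weight $\nu_j=1$ otherwise. The new divisor has
$\nu=\sum\nu_j$. The fibres over the centre are projective spaces $\bp^{c-1}$,
and summing over their coordinate strata gives
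$$
\frac{\bl-1}{\bl^{\nu}-1}\sum_{J\subsetneq\{1,\ldots,c\}}(\bl-1)^{c-1-\#J}
\prod_{j\in J}\frac{\bl-1}{\bl^{\nu_j}-1}
=\prod_{j=1}^c\frac{\bl-1}{\bl^{\nu_j}-1}.
$$
Hence the left side of \eqref{total} is unchanged by the blow-up.

By \eqref{zres} and \eqref{total}, the value at $T=1$ of the polynomial
$D\cdot([\Sigma]-Z_\Sigma)$ is killed by a power of $D(1)$. So for large $l$
the polynomial $D^l\cdot([\Sigma]-Z_\Sigma)$ vanishes at $T=1$, and it is
divisible by $1-T$ in $\mm[T]$.
\end{proof}

\begin{obs}\label{extract}
The polynomial $D$ involves only $T^k$. Hence, if $\sum c_nT^n\in\rr$ and
$0\leq\rho<k$, the series $\sum_jc_{kj+\rho}S^j$ belongs to
$\mm[S][(1-\bl^{-k\alpha_i}S)^{-1}]_i$.
\end{obs}

\subsection{Generating functions}\label{secgen}

Consider a rational polyhedron in the positive orthant, possibly defined by
some strict inequalities. Choose a nonzero integer vector $v$ on each extreme
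ray of its recession cone. Then the generating function $\sum x^w$ of its
integer points is a polynomial divided by a product of factors $1-x^v$. See
\cite[Section 4.6]{st:86} and \cite{bp:99}.

\section{L\^e--Yomdin singularities and suspensions}

\subsection{The two families}

Let $h\in\bc[x_1,\ldots,x_d]$ be nonzero, with $h(0)=0$ and $dh(0)=0$. Fix a
Zariski open neighbourhood $X$ of the origin, for instance $X=\ba^d$, and a
resolution $\pi_0:Y_0\to X$ of $h$. A \emph{suspension} of $h$ is a polynomial
\begin{equation}\tag{S}
H=h(x)+g(z),\qquad g=z_1^k+\cdots+z_r^k,\qquad r\geq1,\ k\geq2 .
\end{equation}
In this case we put $a:=0$.

For the second family, let $h\in\bc[z_1,\ldots,z_r]$ be any nonzero form of
degree $a$ such that
$$
\sing V:=\{h=dh=0\}\subset V:=\{h=0\}\subset\bp^{r-1}
$$
is not empty. Thus $a\geq2$ and $r\geq2$. Fix a resolution
$\pi_0:Y_0\to\bp^{r-1}$ of $h$.

\begin{defini}\label{defly}
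A \emph{L\^e--Yomdin singularity} with tangent cone $h$ is a polynomial
\begin{equation}\tag{LY}
H=h(z)+g(z)+\text{terms of degree}>a+k,
\end{equation}
where $g$ is a form of degree $a+k$, $k\geq1$, subject to the following
condition.
\begin{enumerate}[(1)]
\item If $\sing V$ is finite, $g$ has no zero on it.
\item If $\sing V$ is infinite, then at each zero of $g\circ\pi_0$ lying over
$\sing V$, the restriction of $g\circ\pi_0$ to the stratum $E_I^\circ$ through
that point has nonzero differential.
\end{enumerate}
\end{defini}

Case (1) is the usual definition. In case (2) the condition holds for a general
$g$, by Bertini's theorem applied to each stratum.

\begin{lema}\label{aislada}
A L\^e--Yomdin singularity has an isolated critical point at $0$.
\end{lema}

\begin{proof}
The total space of $\pi_0^*\mathcal O(-1)$ maps properly onto $\ba^r$, and the
preimage of $0$ is the zero section $Y_0$. Let $\xi$ be a local fibre
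coordinate. The pull-back of $H$ is $\xi^af$, where $f=h+\xi^k(g+\xi G)$ and
$h,g$ are now local functions on $Y_0$. Consider a point $y\in Y_0$.

If $y$ is not over $V$, then $f$ is a unit. If $y$ is over
$V\setminus\sing V$, then $df(y)\neq0$. If $y$ is over $\sing V$ and
$g(y)\neq0$, then $\partial f/\partial\xi$ is $\xi^{k-1}$ times a unit. In the
remaining case there are analytic coordinates in which $h$ is a monomial and
$g$ is a coordinate not appearing in it. Then $\partial f/\partial g$ is
$\xi^k$ times a unit.

Thus $H$ and $dH$ have no common zero in a punctured neighbourhood of $0$. The
lemma follows, since the critical points near $0$ lie on $H^{-1}(0)$.
\end{proof}

\subsection{A common description}\label{common}

In both cases we regard $h$ and $g$ as functions on a smooth variety $M$ with a
closed subset $\Sigma\subset h^{-1}(0)$:
\begin{align*}
\text{(S)}\quad & M=X\times(\ba^r\setminus0), &&\Sigma=\{0\}\times(\ba^r\setminus0);\\
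\text{(LY)}\quad & M=\ba^r\setminus0, &&\Sigma=\{h=dh=0\}.
\end{align*}
The base change $\pi:Y\to M$ of $\pi_0$ is a resolution of $h$ with the same
numerical data. It has the following property.
\begin{quote}
$(*)$ At every point over $\Sigma$, the restriction of $g\circ\pi$ to the
stratum $E_I^\circ$ through that point has nonzero differential.
\end{quote}
In case (S) this is clear, and it holds on all of $Y$. In case (LY) it follows
from Euler's identity where $g\neq0$, and from Definition~\ref{defly} where
$g=0$. In particular $dg\neq0$ along $\Sigma$.

An arc centred at the origin whose $z$-part has order $j\geq1$ is obtained from
a unique arc $\varphi$ on $M$ by multiplying the $z$-part by $t^j$. This
operation multiplies measures by $\bl^{-rj}$. The value of $H$ on the arc is
\begin{equation}\label{valor}
t^{aj}\bigl(h(\varphi)+t^{kj}\gamma_j(\varphi)\bigr),\qquad
\gamma_j\in g+t^j\mathcal O(M)[t].
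\end{equation}

\section{Candidate poles of the zeta functions}

In this section $H$ belongs to one of the two families, and \emph{$k$ is a
multiple of $N$}. The set of \emph{candidate poles} of $H$ is
$$
CP(H):=\{1\}\cup\Bigl\{\frac{r+k\alpha_i}{a+k}\Bigr\}_i\cup\Bigl\{\frac ra\Bigr\},
$$
where the last element is omitted in case (S). Note that the numbers
$r+k\alpha_i$ are integers.

\subsection{The motivic zeta function}

For $e\geq1$ and $c\in\bc$ put
$$
W_e(c):=\mu\{\varphi(0)\in\Sigma,\ h(\varphi)+t^eg(\varphi)\equiv ct^e \bmod t^{e+1}\}.
$$
Separating the arcs with $\ord h>e$ from those with $\ord h=e$, we get
\begin{equation}\label{we}
W_e(c)=P_{\Sigma\cap\{g=c\}}(e+1)
+\sum_I\,[U_I\cap\{h_I+g=c\}]\sum_{\bdN\cdot\bdu=e}\bl^{-\bnu\cdot\bdu}.
\end{equation}
By Lemma~\ref{poincare}, the series $\sum_eW_e(c)T^e$ belongs to $\rr$.

\begin{lema}\label{uniforme}
Let $\gamma\in g+t\mathcal O(M)[t]$, let $w\in\bc[[t]]$ and let $n>e\geq1$. Then
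$$
\mu\{\varphi(0)\in\Sigma,\ h(\varphi)+t^e\gamma(\varphi)\equiv t^ew\bmod t^n\}
=\bl^{-(n-e-1)}W_e(w(0)).
$$
\end{lema}

\begin{proof}
All the arcs considered have their origin in $\Sigma$. The set in question is
the disjoint union of the sets
$$
\{\ord h=l,\ \gamma+t^{-e}h\equiv w\bmod t^{n-e}\},\qquad e\leq l<n,
$$
and of $\{\ord h\geq n,\ \gamma\equiv w\bmod t^{n-e}\}$. The last one is
obtained from $\{\gamma\equiv w\bmod t^{n-e}\}$ by removing the sets
$\{\ord h=l,\ \gamma\equiv w\bmod t^{n-e}\}$ with $l<n$. It is enough to prove
the following for each of these three kinds of sets: its measure is
$\bl^{-(n-e-1)}$ times the measure obtained by imposing the congruence only
modulo $t$.

For $\{\gamma\equiv w\}$, take \'etale coordinates on $M$. For $i\geq1$, the
coefficient of $t^i$ in $\gamma(\varphi)$ involves only the coefficients of
order at most $i$ of $\varphi$. It is affine in those of order $i$, with linear
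part $dg\neq0$. So each new condition contributes a factor $\bl^{-1}$.

For the sets on which $\ord h=l$, lift the arcs to $Y$ and fix $I$ and $\bdu$.
Take \'etale coordinates $y_j$ with $E_j=\{y_j=0\}$ for $j\in I$. Write
$y_j=t^{u_j}y_j'$ for $j\in I$ and $y_j=y_j'$ otherwise. We argue as before
with the coefficients of the series $y_j'$. The linear part is now the
differential of $g|_{E_I^\circ}$, which is nonzero by $(*)$. The only exception
is $\gamma+t^{-e}h$ with $l=e$, where it is the differential of
$g|_{E_I^\circ}+h_I$. This is nonzero along the fibres of $U_I$.
\end{proof}

\begin{thm}\label{thmmot}
The series $Z(H,T)$ becomes a polynomial over $\mm$ after multiplication by a
product of factors
$$
1-\bl^{-1}T,\qquad 1-\bl^{-(r+k\alpha_i)}T^{a+k},\qquad 1-\bl^{-r}T^a .
$$
The last factor is needed only in case {\rm(LY)}.
\end{thm}

\begin{proof}
We use \eqref{valor} and split the arcs into three sets.

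\begin{paso} Arcs with $\varphi(0)\notin\Sigma$.\end{paso}
They occur only in case (LY). At $\varphi(0)$ the function $h$ is a unit or a
coordinate, so their contribution is
$$
\frac{\bl^{-r}T^a}{1-\bl^{-r}T^a}
\Bigl([h\neq0]+[h=0,\ dh\neq0]\,\frac{(1-\bl^{-1})T}{1-\bl^{-1}T}\Bigr).
$$

\begin{paso} The $A$-part: $\varphi(0)\in\Sigma$ and $\ord h(\varphi)<kj$.\end{paso}
In case (LY) the contribution is
$$
\sum_I[U_I]\sum_{\bdu\in\bz_{>0}^I,\ \bdN\cdot\bdu<kj}
\bl^{-rj-\bnu\cdot\bdu}\,T^{aj+\bdN\cdot\bdu}.
$$
Let $e_0$ and $e_i$, $i\in I$, be the unit vectors for the coordinates
$(j,\bdu)$. The inner sum runs over the integer points in the interior of the
cone spanned by $e_0$ and the integer vectors
\begin{equation}\label{rayos}
v_i:=e_0+(k/N_i)\,e_i,\qquad i\in I.
\end{equation}
By \S\ref{secgen}, the denominators are $1-\bl^{-r}T^a$ and
$1-\bl^{-(r+k\alpha_i)}T^{a+k}$.

In case (S) we include here the arcs whose $z$-part is zero. Write
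$Z(h,T)=\sum c_nT^n$. The condition $k\ord z>n$ has measure
$\bl^{-r\lfloor n/k\rfloor}$, so the contribution is
$\sum_nc_n\bl^{-r\lfloor n/k\rfloor}T^n$. It has the required form by
Remark~\ref{extract}, with $S=\bl^{-r}T^k$.

\begin{paso} The $B$-part: $\varphi(0)\in\Sigma$ and $\ord h(\varphi)\geq kj$.\end{paso}
Put $e=kj$ and apply Lemma~\ref{uniforme} with $w=0$. The series
$h+t^e\gamma_j$ has order $e$ on a set of measure $P_\Sigma(e)-W_e(0)$. It has
order $n>e$ on a set of measure $(1-\bl^{-1})\bl^{-(n-e-1)}W_e(0)$. The
contribution is therefore
$$
\sum_{j\geq1}\Bigl(P_\Sigma(kj)-\frac{1-T}{1-\bl^{-1}T}\,W_{kj}(0)\Bigr)
\bigl(\bl^{-r}T^{a+k}\bigr)^j .
$$
We conclude by Lemma~\ref{poincare}, formula \eqref{we} and
Remark~\ref{extract}, with $S=\bl^{-r}T^{a+k}$.
\end{proof}

\subsection{The Igusa zeta function}

The motivic zeta function specializes to the Igusa zeta function only for
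almost all primes, so we give a direct argument. We call $\Phi$
\emph{admissible} if its support is contained in $X(K)\times K^r$ in case (S),
and contains no singular point of $H^{-1}(0)$ other than $0$ in case (LY).
Every $\Phi$ is admissible in case (S) with $X=\ba^d$. The same is true in case
(LY) if $H=h+g$ with $g$ general, by Bertini's theorem.

\begin{thm}\label{thmpadic}
For every $K$, every $\chi$ and every admissible $\Phi$, each pole $s_0$ of
$I_\Phi(H,\chi,s)$ satisfies $-\Re(s_0)\in CP(H)$.
\end{thm}

\begin{proof}
Put $\omega(y):=\chi(\ac y)|y|^s$. On the support of $\Phi$, the hypersurface
$H^{-1}(0)$ is smooth where $z\neq0$. A compact open subset of that region
contributes only poles with real part $-1$. So we may assume that $\Phi$ is the
characteristic function of $\Omega\times(P^{j_0})^r$, with $j_0$ as large as we
wish. Here $\Omega\subset X(K)$ is compact and open, and it is absent in case
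(LY). Then
$$
I_\Phi(H,\chi,s)=\sum_{j\geq j_0}q^{-j(r+as)}\int_C\omega(h+\varpi^{kj}\gamma_j),
$$
where $C=\Omega\times\{\|z\|=1\}\subset M(K)$ is compact. The coefficients of
the polynomial $\gamma_j-g$ tend to $0$ as $j\to\infty$.

Partition $\pi^{-1}(C)\subset Y(K)$ into finitely many compact open sets. We
can identify each of them with a power of some $P^l$, by $K$-analytic
coordinates in which one of the following holds.
\begin{enumerate}[(i)]
\item $h$ has no zero.
\item We are in case (LY), $h$ is a coordinate, and the Jacobian of $\pi$ has
constant absolute value.
\item $h=c\prod_{i\in I}y_i^{N_i}$ with $I\neq\emptyset$, and the absolute
value of the Jacobian is a constant times $\prod_{i\in I}|y_i|^{\nu_i-1}$.
Moreover $g=g_0+v$, where $g_0\in K$ and $v$ is a coordinate different from the
$y_i$, $i\in I$.
\end{enumerate}
For (iii) we use $(*)$, and the fact that a unit is locally a constant times an
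$N_i$-th power.

In case (i) the integral does not depend on $j$ for large $j$, and it is
entire. In case (ii), $h+\varpi^{kj}\gamma_j$ is again a coordinate for large
$j$. These cases give only the denominators $1-q^{-r-as}$ and $1-q^{-1-s}$.

In case (iii), replacing $v$ by $\gamma_j-g_0$ is a measure preserving
automorphism of the polydisc for large $j$. Integration in $v$ then gives
$q^{-kjs}f(\varpi^{-kj}h)$, where
$$
f(w):=\int_{P^l}\omega(w+g_0+v)\,|dv| .
$$
The function $f$ is constant on the cosets of $P^l$, and it equals
$q^{-l}\omega(w)$ for large $|w|$. Its values become entire in $s$ after
multiplication by $1-q^{-1-s}$. So the integral over the set where
$(\ord y_i)_{i\in I}=\bdu$ has the form
$$
q^{-kjs-\bnu\cdot\bdu}\,\kappa(\bdN\cdot\bdu-kj).
$$
Each $(1-q^{-1-s})\kappa(n)$ is entire. There is an $n_0$ such that $\kappa(n)$
does not depend on $n$ for $n\geq n_0$, and $q^{ns}\kappa(n)$ does not depend
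on $n$ for $n\leq-n_0$.

Split the sum over $j\geq j_0$, $u_i\geq l$ according to the value of
$\bdN\cdot\bdu-kj$. It is at most $-n_0$, or equal to one of the intermediate
values, or at least $n_0$. Each piece is a generating function as in
\S\ref{secgen}. The recession cones are spanned by the vectors $v_i$ of
\eqref{rayos}, together with $e_0$ for the first piece and with the $e_i$ for
the last one. The vectors $v_i$, $e_0$ and $e_i$ give, in this order, the
denominators
$$
1-q^{-(r+k\alpha_i)-(a+k)s},\qquad 1-q^{-r-as},\qquad 1-q^{-\nu_i}.
$$
The third is a nonzero constant, and so is the second when $a=0$.
\end{proof}

\section{Monodromy conjecture for L\^e--Yomdin singularities and suspensions}

We say that $H$ \emph{satisfies the monodromy conjectures} if it satisfies the
motivic conjecture, and the Igusa conjecture for every $K$, every $\chi$ and
every admissible $\Phi$. By Theorems~\ref{thmmot} and~\ref{thmpadic}, it is
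enough to check that $\ee(\sigma)$ is an eigenvalue for all $\sigma\in CP(H)$.
We will find all these eigenvalues at the origin. The eigenvalue $1$ always
occurs in degree $0$.

\subsection{Monodromy conjecture for suspensions}

Recall that the monodromy eigenvalues of $h$ at points of $X$ are $N$-th roots
of unity. By the join theorem \cite{sk:74}, the eigenvalues on the reduced
cohomology of the Milnor fibre of $h+z^k$ at $(x,0)$ are the products
$\lambda\theta$. Here $\lambda$ is an eigenvalue on the reduced cohomology for
$h$ at $x$, and $\theta^k=1$, $\theta\neq1$.

\begin{thm}\label{thmsusp}
If $k>N$ is a multiple of $N$, then $h+z^k$ satisfies the monodromy
conjectures.
\end{thm}

\begin{proof}
Since $dh(0)=0$, the Lefschetz number of the monodromy of $h$ at $0$ vanishes
\cite{ac:73}. So there is some eigenvalue $\lambda$ on the reduced cohomology.
As $\lambda^k=1$, every $k$-th root of unity other than $\lambda$ is an
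eigenvalue for $h+z^k$. Now $\ee(\alpha_i+1/k)$ is a $k$-th root of unity. It
is not an $N$-th root of unity because $k>N$, so it differs from $\lambda$.
\end{proof}

\subsection{Monodromy conjecture for L\^e--Yomdin singularities}

Let $H$ be as in Definition~\ref{defly}. Let $m_i$ be the monodromy on the
$i$-th cohomology group of its Milnor fibre at $0$, and put
$\zeta(H)(t):=\prod_i\det(1-t\,m_i)^{(-1)^i}$. When $\sing V$ is finite, the
next result is a special case of known formul{\ae} \cite{si:90,glm:97}.

\begin{prop}\label{zetamon}
If $N$ divides $k$, then
$$
\zeta(H)(t)=(1-t^a)^A(1-t^{a+k})^B,
$$
where $A=\chi_{\rm top}(\bp^{r-1}\setminus V)$ and $B$ is an integer. If
$\sing V$ is finite, then $B=(-1)^{r-1}\sum_{p}\mu_p$, where $\mu_p$ is the
Milnor number of $V$ at $p\in\sing V$.
\end{prop}

\begin{proof}
Let $\Lambda_n$ be the Lefschetz number of the $n$-th iterate of the monodromy.
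By \cite[Theorem 1.1]{dl:02}, for $n\geq1$,
$$
\Lambda_n=\chi_{\rm top}\bigl(\mu\{\text{arcs at $0$ on which }
H\equiv t^n\bmod t^{n+1}\}\bigr).
$$
We follow the three steps in the proof of Theorem~\ref{thmmot}. The variety
$U_I$ is a torsor under $\bg\times\bg^I$ over a subvariety of $Y_0$, where the
first factor acts by scaling $z$. The functions $h_I$ and $g$ are
semi-invariant, with characters $(a,\bdN)$ and $(a+k,\mathbf 0)$. Recall that a
variety with a free $\bg$-action has Euler characteristic $0$.

In Step 1, the arcs with $h(\varphi(0))\neq0$ contribute
$\chi_{\rm top}\{h=1\}=aA$ if $a$ divides $n$, and nothing otherwise. The other
arcs contribute $\chi_{\rm top}\{h=0,\ dh\neq0\}=0$ for each $j$. In Step 2 the
contributions are the numbers $\chi_{\rm top}(U_I\cap\{h_I=1\})$. They vanish
because the torus has rank at least $2$.

In Step 3 we use Lemma~\ref{uniforme}. Each $j$ with $(a+k)j<n$ contributes
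$\chi_{\rm top}(W_{kj}(0))$, and the $j$ with $(a+k)j=n$, if there is one,
contributes $\chi_{\rm top}(W_{kj}(1))$. By \eqref{zres} we have
$\chi_{\rm top}(P_{\Sigma'}(e))=\chi_{\rm top}(\Sigma')$ for every closed
$\Sigma'\subset\Sigma$. Both $\Sigma\cap\{g=0\}$ and $U_I\cap\{h_I+g=0\}$ carry
free $\bg$-actions, and so does $U_I\cap\{h_I+g=1\}$ when $\#I\geq2$. For
$I=\{i\}$, the equation $N_iu=kj$ has exactly one solution. Thus \eqref{we}
gives $\chi_{\rm top}(W_{kj}(0))=0$ and
$$
\chi_{\rm top}(W_{kj}(1))=\chi_{\rm top}(\Sigma\cap\{g=1\})
+\sum_i\chi_{\rm top}(U_{\{i\}}\cap\{h_{\{i\}}+g=1\})=:(a+k)B,
$$
which does not depend on $j$. The formula follows from
$\zeta(H)(t)=\exp(-\sum\Lambda_nt^n/n)$. The number $B$ is an integer because
$\zeta(H)$ is a rational function.

Suppose that $\sing V$ is finite, and let $p\in\sing V$. There are $a+k$ points
of $\Sigma\cap\{g=1\}$ over $p$. The fibre of $\{h_{\{i\}}+g=1\}$ over a point
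of $E_i^\circ\cap\pi_0^{-1}(p)$ is isomorphic to the curve
$\xi^a\eta^{N_i}+\xi^{a+k}=1$ in $\bg^2$. Its Euler characteristic is
$-N_i(a+k)$. So $p$ contributes to $B$ the number
$$
1-\sum_iN_i\,\chi_{\rm top}(E_i^\circ\cap\pi_0^{-1}(p)),
$$
which is $(-1)^{r-1}\mu_p$ by A'Campo's formula \cite{ac:75}.
\end{proof}

\begin{thm}\label{thmly}
Let $h$ be a form of degree $a$ with $\sing V\neq\emptyset$. There is a $k_0$,
depending only on $h$ and $\pi_0$, with the following property. If $k\geq k_0$
is a multiple of $a$ and of $N$, then every L\^e--Yomdin singularity
$h+g+\cdots$ with $\deg g=a+k$ satisfies the monodromy conjectures.
\end{thm}

\begin{proof}
Since $a$ and $N$ divide $k$, each $\ee(\sigma)$ with $\sigma\in CP(H)$ is an
$(a+k)$-th root of unity. Let $\theta$ be any such root. The order of
$\zeta(H)$ at $\theta^{-1}$ is $B$ if $\theta^a\neq1$, and $A+B$ if
$\theta^a=1$. If this order is not zero, $\theta$ is an eigenvalue.

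Suppose first that $\sing V$ is infinite. By Lemma~\ref{aislada} the Milnor
number $\mu(H)$ is finite. Taking degrees in Proposition~\ref{zetamon} gives
$$
aA+(a+k)B=1+(-1)^{r-1}\mu(H).
$$
Let $\mathfrak m$ be the maximal ideal of the origin. The Jacobian ideal of $H$
is contained in $J(h)+\mathfrak m^{a+k-1}$, where $J(h)$ is that of $h$. Hence
$$
\mu(H)\geq\dim_\bc\bc[z]/(J(h)+\mathfrak m^{a+k-1}).
$$
The zero set of $J(h)$ has dimension at least $2$, so the right side grows at
least quadratically in $k$. It follows that $|B|>|A|$ for large $k$, whatever
$g$ and the higher terms are. Then every $(a+k)$-th root of unity is an
eigenvalue.

Suppose now that $\sing V$ is finite. Then $B\neq0$. If $V'$ is a smooth
hypersurface of degree $a$, one has
$\chi_{\rm top}(V)=\chi_{\rm top}(V')+(-1)^{r-1}\sum\mu_p$. Therefore
$$
A+B=\chi_{\rm top}(\bp^{r-1}\setminus V')=\frac{1-(1-a)^r}{a}.
$$
This vanishes only if $a=2$ and $r$ is even. In that case the only root of
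unity which can be missing is $-1$, and we check that it is not needed. The
candidates $1$ and $r/2$ are integers. The others are
$\alpha_i+(r-2\alpha_i)/(k+2)$. For large $k$, such a number either equals
$r/2$ or does not belong to $\frac1{2N}\bz$.
\end{proof}

\subsection{The strong form}

For a germ $f$ with a critical point, put $\tilde b_f(s):=b_f(s)/(s+1)$. Let
$m_f(\beta)$ be the multiplicity of $-\beta$ as a root of $\tilde b_f$. We use
the following results.

\begin{enumerate}[(B1)]
\item Let $f$ and $f'$ be germs in separate variables, with $f'$ weighted
homogeneous. If $m_f(\beta)>0$ and $m_{f'}(\beta')>0$, then
$m_{f+f'}(\beta+\beta')\geq m_f(\beta)+m_{f'}(\beta')-1$. This is part of
Saito's Thom--Sebastiani theorem \cite[Theorem 0.8]{sa:94}. In particular, for
$g=z_1^k+\cdots+z_r^k$ one has $m_g(l/k)>0$ for all integers $l$ with
$r\leq l\leq r(k-1)$.
\item Let $\tilde\alpha$ be the least $\beta$ with $m_f(\beta)>0$. The log
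canonical threshold of $f$ is $\min(1,\tilde\alpha)$
\cite[Theorem 10.6]{ko:97}. One has $\tilde\alpha>1$ if and only if
$f^{-1}(0)$ is reduced and has rational singularities
\cite[Theorem 0.4]{sa:93}.
\end{enumerate}

We return to case (S). In this subsection and the next one we take $X$ so small
that every irreducible component of every intersection of divisors $E_i$ meets
$\pi_0^{-1}(0)$. Then $c:=\min\alpha_i$ is the log canonical threshold of $h$
at $0$. All Bernstein polynomials are the local ones at the origin.

\begin{thm}\label{thmstrong}
Assume that $h^{-1}(0)$ is not reduced at $0$, or does not have a rational
singularity there. Let $k\geq2$ be a multiple of $N$ such that
\begin{equation}\label{rango}
k(\alpha_i-c)\leq r(k-2)\quad\text{for all }i .
\end{equation}
Then $H=h+z_1^k+\cdots+z_r^k$ satisfies the strong form of the monodromy
conjectures. Condition \eqref{rango} holds whenever $r(k-2)\geq kd$.
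\end{thm}

\begin{proof}
The candidate $1$ gives a root of $b_H$. By (B2) we have $m_h(c)>0$. Write
$$
\alpha_i+\frac rk=c+\frac lk,\qquad l:=r+k(\alpha_i-c).
$$
The number $l$ is an integer, and $r\leq l\leq r(k-1)$ by \eqref{rango}. So
$m_H(\alpha_i+r/k)>0$ by (B1). The last assertion follows from
Lemma~\ref{cota}.
\end{proof}

\begin{cor}
Let $f\in\bc[x_1,\ldots,x_d]$ be any nonzero polynomial with $f(0)=0$, and let
$n\geq\max(d,2)$. Then $f^n+z^k$ satisfies the strong form of the monodromy
conjectures for all sufficiently divisible $k$.
\end{cor}

\begin{proof}
A resolution of $f$ is a resolution of $h=f^n$. By Lemma~\ref{cota} applied to
$f$, the numbers $\alpha_i$ of $h$ are at most $1$. Since $c\geq1/N$, condition
\eqref{rango} holds with $r=1$ for every multiple $k\geq2N$ of $N$.
\end{proof}

\subsection{The orders of the poles}

Fix a nontrivial additive character $\psi$ of $K$, and put
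$E_\Phi(f,y):=\int\Phi\,\psi(yf)$ for $y\in K$. Assume that $f$ vanishes at its
critical points in the support of $\Phi$. We use Igusa's asymptotic expansion
\cite[Corollary 1.4.5]{de:91}. For large $|y|$, the function $E_\Phi(f,y)$ is a
finite linear combination of terms $\chi(\ac y)|y|^{s_0}(\log_q|y|)^n$. The
exponents $s_0$ which occur are exactly the poles of
$(1-q^{-1-s})I_\Phi(f,1,s)$ and of the $I_\Phi(f,\chi,s)$ with $\chi\neq1$. The
largest $n+1$ occurring with $s_0$ is the largest order of this pole.

\begin{thm}\label{thmorders}
Assume that $c<1$. Let $k$ be a multiple of $d!\,N$ with $r(k-2)\geq kd$, and let
$$
H=h(x)+w_1^{N}w_2^{2N}\cdots w_d^{dN}+z_1^k+\cdots+z_r^k .
$$
Let $K$ and $\chi$ be arbitrary, and let $\Phi$ be supported in
$X(K)\times K^{d+r}$. Then the order of each pole $s_0$ of $I_\Phi(H,\chi,s)$
is at most the multiplicity of $\Re(s_0)$ as a root of $b_H$.
\end{thm}

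\begin{proof}
Write $H=h+f+g$ for the three summands. A polydisc containing no singular point
of $H^{-1}(0)$ contributes at most simple poles with real part $-1$. At a
singular point each summand vanishes, together with its differential. So we may
take for $\Phi$ the characteristic function of a small polydisc around such a
point. Then $E_\Phi(H,y)$ is the product of three oscillatory integrals.

Let $o(\alpha)\leq d$ be the largest number of divisors $E_i$ with
$\alpha_i=\alpha$ that have a common point. The terms of the integral for $h$
have $\Re(s_0)=-\alpha$ with $\alpha\in\{\alpha_i\}$, and $n<o(\alpha)$. Those
for $f$ have $\Re(s_0)=-1/(jN)$ with $1\leq j\leq d$. They have $n=0$, because
the exponents of the monomial are distinct. By homogeneity, the integral for
$g$ satisfies $E(y)=q^{-r}E(\varpi^ky)$ for large $|y|$. So its terms have
$\Re(s_0)=-r/k$ and $n=0$. It is therefore enough to prove that
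$$
m_H\Bigl(\alpha+\frac1{jN}+\frac rk\Bigr)\geq o(\alpha)
\qquad\text{for }\alpha\in\{\alpha_i\},\ 1\leq j\leq d .
$$
We have $b_f(s)=\prod_{j=1}^d\prod_{i=1}^{jN}(s+i/(jN))$, and $N\geq2$ since
$c<1$. Hence $m_f(1/(jN))\geq1$ and $m_f(1/N)=d$.

Suppose that $\alpha>c$, so that $\alpha-c\geq1/N$. Write
$$
\alpha+\frac1{jN}+\frac rk=c+\frac1N+\frac lk .
$$
Then $l$ is an integer and $r\leq l\leq r+kd\leq r(k-1)$. Applying (B1) twice
shows that the multiplicity is at least $d$.

Suppose that $\alpha=c$. By (B1) the multiplicity is at least $m_h(c)$, and it
remains to recall why $m_h(c)\geq o(c)$. Let $\phi\geq0$ be a smooth function
on $\bc^d$ with small support and $\phi(0)>0$. Computing on the resolution, one
sees that $\int|h|^{2s}\phi$ has a pole of order $o(c)$ at $-c$, because the
integrand is positive. By Bernstein's equation,
$b_h(s)\int|h|^{2s}\phi=\int|h|^{2s}h\,\phi_s$, where $\phi_s$ is a test
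function depending polynomially on $s$. The right side is holomorphic at $-c$.
Since $c\neq1$, we get $m_h(c)\geq o(c)$.
\end{proof}

\subsection{The condition on the exponent}

We end by showing that the condition on $k$ in Theorem~\ref{thmsusp} cannot be
dropped without proving the general conjecture. Take $X=\ba^d$, and put
$I_0(h,K,s):=\int_{P\times\cdots\times P}|h|^s\,|dx|$.

\begin{prop}\label{converse}
Let $k\geq2$ be prime to $Nq(q-1)$. If the Igusa conjecture holds for
$I_0(h+z^k,K,s)$, then it holds for $I_0(h,K,s)$. The same is true of the
strong form, with global Bernstein polynomials.
\end{prop}

\begin{proof}
Put $H=h+z^k$. Let $p_h(n)$ be the proportion of points of the polydisc at
which $\ord h\geq n$, and put $A_h(n):=p_h(n)-q^{-1}p_h(n-1)$. For large $n$ we
have $A_h(n)=\sum_\alpha c_\alpha(n)q^{-\alpha n}$, where $\alpha$ runs over
the $\alpha_i$ and $c_\alpha$ is a quasi-polynomial of period $N$. For
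$\alpha\neq1$, one has $c_\alpha\neq0$ if and only if $-\alpha$ is the real
part of a pole of $I_0(h,K,s)$.

The $k$-th power map is a measure preserving bijection of the group of units.
Hence
$$
p_H(n)=q^{1-\lceil n/k\rceil}p_h(n)
+\sum_{0<kj<n}\bigl(p_h(kj)-p_h(kj+1)\bigr)q^{-j}q^{-(n-kj-1)},
$$
and so $A_H(kj)=q^{1-j}A_h(kj)$. Let $\alpha\neq1$ with $c_\alpha\neq0$. Since
$k$ is prime to $N$, the quasi-polynomial $j\mapsto c_\alpha(kj)$ is not zero.
Thus $-(\alpha+1/k)$ is the real part of a pole of $I_0(H,K,s)$.

The number $\alpha+1/k$ is not an integer. If the conjecture holds for $H$, the
join theorem gives $\ee(\alpha)\ee(1/k)=\lambda\theta$, where $\lambda$ is an
eigenvalue for $h$ and $\theta^k=1$. Both $\ee(\alpha)$ and $\lambda$ are
$N$-th roots of unity, so $\ee(\alpha)=\lambda$.

By \cite[Theorem 0.8]{sa:94}, every root of $\tilde b_H$ has the form
$-(\beta+l/k)$ with $b_h(-\beta)=0$ and $0<l<k$. Moreover
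$\beta\in\frac1N\bz$ by \cite{ka:76}. The equality $\alpha+1/k=\beta+l/k$ then
forces $l=1$ and $\alpha=\beta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ac:73} N.~A'Campo, \emph{Le nombre de Lefschetz d'une monodromie},
Indag. Math. \textbf{35} (1973), 113--118.

\bibitem{ac:75} N.~A'Campo, \emph{La fonction z\^eta d'une monodromie},
Comment. Math. Helv. \textbf{50} (1975), 233--248.

\bibitem{aclm:02} E.~Artal Bartolo, Pi.~Cassou-Nogu\`es, I.~Luengo and
A.~Melle Hern\'andez, \emph{Monodromy conjecture for some surface
singularities}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{35} (2002), 605--640.

\bibitem{aclm:05} E.~Artal Bartolo, Pi.~Cassou-Nogu\`es, I.~Luengo and
A.~Melle Hern\'andez, \emph{Quasi-ordinary power series and their zeta
functions}, Mem. Amer. Math. Soc. \textbf{178} (2005), no.~841;
arXiv:math/0306249.

\bibitem{aggl:26} E.~Artal Bartolo, P.~D.~Gonz\'alez P\'erez,
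M.~Gonz\'alez Villa and E.~Le\'on Cardenal, \emph{Denef--Loeser zeta functions
of suspensions and L\^e--Yomdin singularities}, arXiv:2604.24523.

\bibitem{bp:99} A.~Barvinok and J.~E.~Pommersheim, \emph{An algorithmic theory
of lattice points in polyhedra}, New perspectives in algebraic combinatorics,
MSRI Publ. 38, Cambridge Univ. Press, 1999, 91--147.

\bibitem{bm:97} E.~Bierstone and P.~D.~Milman, \emph{Canonical
desingularization in characteristic zero by blowing up the maximum strata of a
local invariant}, Invent. Math. \textbf{128} (1997), 207--302.

\bibitem{bsz:26} N.~Budur, Q.~Shi and H.~Zuo, \emph{The monodromy conjecture
for remarkable poles}, arXiv:2611.30999.

\bibitem{dy:26} D.~Davis and R.~Yang, \emph{Multivariate $V$-filtrations and
the Strong Monodromy Conjecture for hyperplane arrangements},
arXiv:2605.25314.

\bibitem{de:91} J.~Denef, \emph{Report on Igusa's local zeta function},
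S\'eminaire Bourbaki, Exp.~741, Ast\'erisque \textbf{201--203} (1991),
359--386.

\bibitem{dl:98} J.~Denef and F.~Loeser, \emph{Motivic Igusa zeta functions},
J. Algebraic Geom. \textbf{7} (1998), 505--537.

\bibitem{dl:99} J.~Denef and F.~Loeser, \emph{Germs of arcs on singular
algebraic varieties and motivic integration}, Invent. Math. \textbf{135}
(1999), 201--232.

\bibitem{dl:02} J.~Denef and F.~Loeser, \emph{Lefschetz numbers of iterates of
the monodromy and truncated arcs}, Topology \textbf{41} (2002), 1031--1040.

\bibitem{es:26} A.~Esterov, \emph{The monodromy conjecture for high order
poles, and norms of residue antiderivatives}, arXiv:2610.22111.

\bibitem{glm:97} S.~M.~Gusein-Zade, I.~Luengo and A.~Melle Hern\'andez,
\emph{Partial resolutions and the zeta-function of a singularity}, Comment.
Math. Helv. \textbf{72} (1997), 244--256.

\bibitem{hi:64} H.~Hironaka, \emph{Resolution of singularities of an algebraic
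variety over a field of characteristic zero}, Ann. of Math. (2) \textbf{79}
(1964), 109--326.

\bibitem{ig:00} J.~Igusa, \emph{An introduction to the theory of local zeta
functions}, AMS/IP Studies in Advanced Mathematics 14, 2000.

\bibitem{ka:76} M.~Kashiwara, \emph{$B$-functions and holonomic systems},
Invent. Math. \textbf{38} (1976), 33--53.

\bibitem{ko:97} J.~Koll\'ar, \emph{Singularities of pairs}, Algebraic geometry,
Santa Cruz 1995, Proc. Sympos. Pure Math. 62, Part 1, 1997, 221--287.

\bibitem{lo:88} F.~Loeser, \emph{Fonctions d'Igusa $p$-adiques et polyn\^omes
de Bernstein}, Amer. J. Math. \textbf{110} (1988), 1--21.

\bibitem{lo:90} F.~Loeser, \emph{Fonctions d'Igusa $p$-adiques, polyn\^omes de
Bernstein, et poly\`edres de Newton}, J. Reine Angew. Math. \textbf{412}
(1990), 75--96.

\bibitem{sa:93} M.~Saito, \emph{On $b$-function, spectrum and rational
singularity}, Math. Ann. \textbf{295} (1993), 51--74.

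\bibitem{sa:94} M.~Saito, \emph{On microlocal $b$-function}, Bull. Soc. Math.
France \textbf{122} (1994), 163--184.

\bibitem{sk:74} K.~Sakamoto, \emph{Milnor fiberings and their characteristic
maps}, Manifolds, Tokyo 1973, Univ. Tokyo Press, 1975, 145--150.

\bibitem{si:90} D.~Siersma, \emph{The monodromy of a series of hypersurface
singularities}, Comment. Math. Helv. \textbf{65} (1990), 181--197.

\bibitem{st:86} R.~P.~Stanley, \emph{Enumerative combinatorics, Vol.~I},
Wadsworth \& Brooks/Cole, 1986.

\bibitem{ve:25} W.~Veys, \emph{Introduction to the monodromy conjecture},
Handbook of Geometry and Topology of Singularities VII, Springer, 2025.

\end{thebibliography}

\end{document}
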